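\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\DeclareMathOperator{\Em}{Em}
\DeclareMathOperator{\Leb}{Leb}

\title[A short proof of the LDP for $\mu$-random permutations]{A short proof of the large deviation principle for $\mu$-random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 60C05, 05A05}
\keywords{Large deviations, random permutations, permutons, ranks}

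\begin{document}

\begin{abstract}
Borga, Das, Mukherjee and Winkler proved a large deviation principle for the permutation formed by $n$ independent points of the unit square, drawn from an arbitrary law with continuous marginals. Their argument passes through the densities of all patterns and relies on the theory of permutation limits. We give a one-page proof of the same theorem which uses neither.

The diagram of the permutation is exactly the image of the empirical measure of the points under its own marginal distribution functions. This operation is continuous at every measure with continuous marginals, and so the result follows from Sanov's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The large deviation principle (LDP) for a uniform random permutation is due to Trashorras \cite{Tra08}, and other proofs were found by Mukherjee \cite{Muk16} and by Kenyon, Kr\'al', Radin and Winkler \cite{KKRW20}. Borga, Das, Mukherjee and Winkler \cite{BDMW24} extended it to the following model, introduced in \cite{HKMRS13}, and built on it their analysis of Gibbs permutation models and of atypical pattern densities. The purpose of this note is to give a simpler proof of their theorem in its full generality.

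\begin{definition}\label{def:model}
Let $\cP$ be the space of Borel probability measures on $[0,1]^2$ with the (metrizable) topology of weak convergence. Let $\cM\subset\cP$ consist of the measures with continuous marginals, that is, marginals without atoms.

Fix $\mu\in\cM$ and let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent points with law $\mu$. Almost surely, no two of them lie on a common horizontal or vertical line. The \emph{$\mu$-random permutation} $\pi_{n,\mu}\in S_n$ is defined by requiring that the point with the $i$-th smallest abscissa has the $\pi_{n,\mu}(i)$-th smallest ordinate.
\end{definition}

\subsection{Permutations and permutons as measures}

We view a permutation $\pi\in S_n$ as an element of $\cP$ through its rescaled diagram
\[
\Em(\pi):=\frac1n\sum_{i=1}^n\delta_{(i/n,\,\pi(i)/n)}.
\]
A \emph{permuton} is an element of $\cP$ whose two marginals are uniform, and $\tM\subset\cM$ denotes the set of permutons. We refer to \cite{BFW26} for a survey, and to \cite{Gru24} for the connection with ranks and copulas.

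\begin{definition}\label{def:O}
For any $\nu\in\cP$, with or without atoms, set
\[
F_\nu(x):=\nu([0,x]\times[0,1]),\qquad G_\nu(y):=\nu([0,1]\times[0,y]),\qquad T_\nu(x,y):=\big(F_\nu(x),G_\nu(y)\big).
\]
We write $\cO(\nu):=\nu\circ T_\nu^{-1}\in\cP$ for the push-forward of $\nu$ under $T_\nu$.
\end{definition}

If a random variable $X$ has a continuous distribution function $F$, then $F(X)$ is uniform on $[0,1]$. Hence $\cO(\cM)\subset\tM$. In \cite{BDMW24} the map $\cO$ is defined on $\cM$ only. Our proof rests on using the same formula on all of $\cP$.

\subsection{The large deviation principle}

Let $D(\nu|\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $D(\nu|\mu):=\infty$ otherwise. With the convention $\inf\varnothing=\infty$, put
\begin{equation}\label{eq:rate}
I_\mu(\gamma):=\inf\{D(\nu|\mu):\ \nu\in\cM,\ \cO(\nu)=\gamma\},\qquad\gamma\in\cP.
\end{equation}
Note that $I_\mu=\infty$ outside $\tM$, so this is the rate function of \cite{BDMW24}.

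\begin{theorem}[{\cite[Theorem 1.6]{BDMW24}}]\label{thm:main}
Let $\mu\in\cM$. Then $\Em(\pi_{n,\mu})$ satisfies an LDP on $\cP$ with speed $n$ and good rate function $I_\mu$. That is, $\{I_\mu\le a\}$ is compact for every $a<\infty$, and every Borel set $A\subset\cP$, with interior $A^\circ$ and closure $\overline A$, satisfies
\begin{equation}\label{eq:ldp}
-\inf_{A^\circ}I_\mu\le\liminf_{n\to\infty}\frac1n\log\P\big(\Em(\pi_{n,\mu})\in A\big)\le\limsup_{n\to\infty}\frac1n\log\P\big(\Em(\pi_{n,\mu})\in A\big)\le-\inf_{\overline A}I_\mu.
\end{equation}
\end{theorem}

Taking $\mu$ to be the Lebesgue measure $\lambda$ on $[0,1]^2$ gives the classical case.

\begin{corollary}[\cite{Tra08,Muk16,KKRW20}]\label{cor:unif}
For $\pi_n$ uniform on $S_n$, the measures $\Em(\pi_n)$ satisfy an LDP on $\cP$ with speed $n$, whose good rate function equals $D(\cdot|\lambda)$ on $\tM$ and $\infty$ elsewhere.
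\end{corollary}

\subsection{Comparison with earlier work}

The proof in \cite{BDMW24} starts from Sanov's theorem for the sample points and applies the contraction principle twice. The first application sends a measure to the sequence of all its pattern densities in $[0,1]^{\mathbb N}$. The second returns to measures, using the theorem of Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio \cite{HKMRS13} that a permuton is determined by this sequence and depends continuously on it. The return also calls for a routine approximation step, since the sequence attached to $\Em(\pi)$ is not that of any permuton: its densities of $12$ and $21$ add up to $1-1/n$.

The recent survey \cite{BFW26} refers to \cite{BDMW24} for Theorem \ref{thm:main}, and gives in its Section 2.1 a shorter proof of the input from \cite{HKMRS13}, by expressing the moments of a permuton through pattern densities. The shortest earlier proof known to us combines these two sources.

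We keep from \cite{BDMW24} the use of Sanov's theorem and the observation that only measures in $\cM$ have finite rate. Everything else is replaced by the exact identity \eqref{eq:identity} and the elementary Lemma \ref{lem:cont}. Thus there are no patterns, no auxiliary space, no map to invert and no approximation step.

The separate ingredients are classical. The identity \eqref{eq:identity} is the usual description of ranks behind the empirical copula \cite{Deh79}. Large deviations of rank statistics were derived from Sanov-type theorems as early as \cite{Hoa67}. Lemma \ref{lem:cont} is a form of the known fact that weak convergence to a law with continuous marginals entails convergence of copulas \cite{Sem04,LS05}, and its first step is P\'olya's theorem \cite{Pol20}. The transfer of the LDP is the standard argument for the contraction principle, see \cite[Theorem 4.2.1]{DZ98} and the remarks following it. Our contribution is only to notice that these facts already give Theorem \ref{thm:main}. We prove all of them below in the form we need.

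\bigskip

\noindent\textbf{Organization of the paper.} Section \ref{sec:proof} states Sanov's theorem, proves the continuity lemma, and then deduces Theorem \ref{thm:main} and Corollary \ref{cor:unif}.

\section{Proof of the large deviation principle}\label{sec:proof}

The only large deviation result we use is the following.

\begin{theorem}[Sanov; see {\cite[Section 6.2]{DZ98}}]\label{thm:sanov}
Let $(X_i,Y_i)_{i\ge1}$ be independent with law $\mu\in\cP$, and let $L_n:=\frac1n\sum_{i=1}^n\delta_{(X_i,Y_i)}$. For every $a<\infty$ the set $K_a:=\{\nu\in\cP:D(\nu|\mu)\le a\}$ is compact. For every open $U\subset\cP$ and every closed $C\subset\cP$,
\[
\liminf_{n\to\infty}\frac1n\log\P(L_n\in U)\ge-\inf_{\nu\in U}D(\nu|\mu),\qquad
\limsup_{n\to\infty}\frac1n\log\P(L_n\in C)\le-\inf_{\nu\in C}D(\nu|\mu).
\]
\end{theorem}

\begin{lemma}\label{lem:cont}
The map $\cO:\cP\to\cP$ is continuous at every point of $\cM$.
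\end{lemma}

\begin{proof}
Let $\nu_k\in\cP$ converge weakly to $\nu\in\cM$. Vertical lines are $\nu$-null, so $F_{\nu_k}\to F_\nu$ pointwise. Since these functions are non-decreasing, for every $m\ge1$ we have
\[
\|F_{\nu_k}-F_\nu\|_\infty\le\max_{0\le j\le m}\big|F_{\nu_k}(\tfrac jm)-F_\nu(\tfrac jm)\big|+\max_{1\le j\le m}\big(F_\nu(\tfrac jm)-F_\nu(\tfrac{j-1}m)\big).
\]
Letting $k\to\infty$ and then $m\to\infty$, and using the uniform continuity of $F_\nu$, we get $F_{\nu_k}\to F_\nu$ uniformly. The same holds for the second coordinate, so $T_{\nu_k}\to T_\nu$ uniformly. Now for any continuous $f:[0,1]^2\to\mathbb R$,
\[
\Big|\int f\,d\cO(\nu_k)-\int f\,d\cO(\nu)\Big|\le\|f\circ T_{\nu_k}-f\circ T_\nu\|_\infty+\Big|\int f\circ T_\nu\,d\nu_k-\int f\circ T_\nu\,d\nu\Big|.
\]
The first term tends to $0$ because $f$ is uniformly continuous, and the second because $f\circ T_\nu$ is continuous.
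\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L_n$ be the empirical measure of the points in Definition \ref{def:model}. The number $nF_{L_n}(X_i)=\#\{j\le n:X_j\le X_i\}$ is the rank of $X_i$, and likewise $nG_{L_n}(Y_i)$ is the rank of $Y_i$. Therefore
\begin{equation}\label{eq:identity}
\Em(\pi_{n,\mu})=\cO(L_n)\qquad\text{almost surely.}
\end{equation}
Also, a measure $\nu\ll\mu$ gives no mass to horizontal or vertical lines, so
\begin{equation}\label{eq:finite}
D(\nu|\mu)=\infty\qquad\text{for all }\nu\notin\cM.
\end{equation}

Fix a Borel set $A\subset\cP$ and put $B:=\cO^{-1}(A)$. By \eqref{eq:identity},
\begin{equation}\label{eq:sandwich}
\P(L_n\in B^\circ)\le\P\big(\Em(\pi_{n,\mu})\in A\big)\le\P(L_n\in\overline B).
\end{equation}
For $\nu\in\cM$, the continuity of $\cO$ at $\nu$ shows that $\cO(\nu)\in A^\circ$ implies $\nu\in B^\circ$, and that $\nu\in\overline B$ implies $\cO(\nu)\in\overline A$. In view of \eqref{eq:rate} and \eqref{eq:finite}, this gives
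\[
\inf_{\nu\in B^\circ}D(\nu|\mu)\le\inf_{A^\circ}I_\mu\qquad\text{and}\qquad\inf_{\nu\in\overline B}D(\nu|\mu)\ge\inf_{\overline A}I_\mu.
\]
Applying Theorem \ref{thm:sanov} to the two ends of \eqref{eq:sandwich} now yields \eqref{eq:ldp}.

Finally, each compact set $K_b$ lies in $\cM$ by \eqref{eq:finite}, so $\cO(K_b)$ is compact by Lemma \ref{lem:cont}. Hence $\{I_\mu\le a\}=\bigcap_{b>a}\cO(K_b)$ is compact.
\end{proof}

For the corollary it remains to identify $I_\lambda$. In \cite{BDMW24} this step is quoted from \cite[Proposition 4.2]{SW18}. We include the standard entropy argument.

\begin{proof}[Proof of Corollary \ref{cor:unif}]
By symmetry $\pi_{n,\lambda}$ is uniform on $S_n$, so we must check that $I_\lambda(\gamma)=D(\gamma|\lambda)$ for $\gamma\in\tM$. The map $T_\gamma$ is the identity, so $\cO(\gamma)=\gamma$ and $I_\lambda(\gamma)\le D(\gamma|\lambda)$. Conversely, let $\nu\in\cM$ have marginals $\nu_1,\nu_2$ and satisfy $\cO(\nu)=\gamma$ and $D(\nu|\lambda)<\infty$. Then
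\[
D(\nu|\lambda)=D(\nu|\nu_1\otimes\nu_2)+D(\nu_1|\Leb)+D(\nu_2|\Leb)\ge D(\nu|\nu_1\otimes\nu_2)\ge D(\gamma|\lambda),
\]
where $\Leb$ is the Lebesgue measure on $[0,1]$. The equality follows by writing the density of $\nu$ as $\frac{d\nu}{d(\nu_1\otimes\nu_2)}$ times the two marginal densities. For the last inequality, note that $T_\nu$ sends $\nu$ to $\gamma$ and $\nu_1\otimes\nu_2$ to $\lambda$, and that by Jensen's inequality $D$ cannot increase when both arguments are pushed forward by the same map.
\end{proof}

\begin{remark}
Lemma \ref{lem:cont} and the proof of Theorem \ref{thm:main} treat the coordinates separately. They therefore apply unchanged to the rescaled rank vectors of independent points in $[0,1]^d$, for any $d$ and any common law with continuous marginals.
\end{remark}

\end{document}
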